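\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\KP}{\mathsf{KP}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Hall}{(\mathrm{H})_{\omega_1}}
\newcommand{\Prg}{\mathit{Prg}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\dg}{\operatorname{dg}}
\newcommand{\code}[1]{\lceil #1\rceil}

\title{Hydras for $\omega_1$ by counting down}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of T.~Arai's theorem that the termination of his hydra battle is
unprovable in a set theory with an uncountable regular ordinal, although it is provable for each
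initial hydra. The hydra need not simulate a cut-elimination: it names a large integer and counts
down. We also show that the assertion on individual hydras requires a convention which is tacit in
the original.
\end{abstract}

\section{Introduction}

The hydra battles of L.~Kirby and J.~Paris \cite{KP82} and of W.~Buchholz \cite{Bu87} always end,
but they last too long for this to be provable in PA and in theories of iterated inductive
definitions, respectively. T.~Arai \cite{Hyd} designed such a battle for a theory $T_1(\N)$ of
numbers, ordinals and finite sets. This theory is a version of
\[
T_1=\KP\omega+(V=L)+(\Pi_1\text{-Collection})+\text{`there is an uncountable regular ordinal'}.
\]

Some heads of his hydras carry \emph{labels}. These are terms for ordinals, built from collapsing
functions and a finite set $\cF$ of $\mu$-operators. When a labelled head is chopped off, the hydra
chooses a short label of smaller value. Let $h^{\cF}_a(n)$ be the time by which all battles that
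start from the hydra $a$ at time $n$ are over. Let $\HH(a)$ say that $h_a^{\cF}$ is total for every
finite $\cF$, and let $\Hall$ say that $\HH(a)$ holds for all initial hydras $a$.
Write $\rho$ for the order type of the class of ordinals. The theories $T_1^+$ and $T_1^+(\N)$
have in addition the schema of transfinite induction along $\varepsilon_{\rho+1}$.

\begin{theorem}[Arai \cite{Hyd}]\label{th:main}\
\begin{enumerate}
\item $T_1^+(\N)$ proves $\Hall$.
\item For each initial hydra $a$, $T_1(\N)$ proves $\HH(a)$.
\item $T_1(\N)$ does not prove $\Hall$.
\end{enumerate}
\end{theorem}

One point in the statement has to be settled. The rules printed in \cite{Hyd} restrict the size and
the value of a new label but not the values of its subterms, and $T_1(\N)$ cannot prove that every
term has a value. If nothing is done about this, then parts 1 and 3 are true but part 2 is false.
One can either bound the collapses inside a label, as we do in the test (t3) of
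Definition \ref{df:move}, or keep the printed rules and let $\HH(a)$ speak about hydras that have
values. We prove all three parts under either convention, and parts 1 and 3 also without any;
see Proposition \ref{prp:printed}.

Here is the idea. The proof in \cite{Hyd} assigns hydras to finite proof figures, and matches each
step of a Gentzen--Takeuti reduction with a move of the battle. This takes up the greater part of
that paper. We keep proofs and hydras apart. Suppose that $T_1(\N)$ proves
$\forall n\exists m\,R(n,m)$ for a $\Sigma_2$-formula $R$. Then this sentence holds already in an
initial segment of the universe whose height $\sigma$ is named by a term. The least witness $g(n)$
in that segment is defined from $\sigma$ by a bounded formula. So a single $\mu$-operator supplies
short labels for
\[
g(n),\ g(n)-1,\ \ldots,\ 1 .
\]
A hydra which plays these labels survives $g(n)$ rounds, and part 3 follows by diagonalization.
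For termination, a rank in the style of \cite{KP82} replaces the well-behaved hydras of \cite{Hyd}.

The bound $\sigma$ (Lemma \ref{lem:bound}) is of a known kind. Its closest relatives are Arai's
analyses of $T_1$ by operator controlled derivations \cite{Coll} and by finite proof figures
\cite{CE}; for $\KP$ see \cite{Ja86,CR}. We prove it from the beginning, because much less is needed
here. All axioms other than induction fall under one inference rule, cut degrees are finite, and
neither Mostowski collapses nor the collapsing function for $\omega_1$ act on derivations.
The tools are borrowed. The cut-elimination is Tait's \cite{Ta68}. The control of ordinals and the
bound $\Psi(\gamma+\omega^\alpha)$ follow Buchholz \cite{Bu92}, with a single ordinal in place of an
operator, like the numerical input bound in \cite{FW}. The last step is an asymmetric
interpretation, cf.\,\cite{Ja86}.

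\medskip\noindent
The paper is arranged as follows. Sections \ref{sect:theory} and \ref{sect:ord} describe the theory
and the collapsing functions. In section \ref{sect:hydra} we define the battle, prove parts 1 and 2,
and derive part 3 from Lemma \ref{lem:bound}. That lemma is proved in sections \ref{sect:der} and
\ref{sect:red}.

\section{The theory $T_1(\N)$ and its standard model}\label{sect:theory}

The language $\cL_1$ of ordinals has $<,0,+,\cdot,\omega^x$ and symbols for predicates defined by
bounded recursion. A $\Delta_0$-formula is a bounded formula of $\cL_1$. Prefixing an ordinal
quantifier gives the $\Sigma_1$- and $\Pi_1$-formulas.

The objects of $T_1(\N)$ are divided into numbers, ordinals and sets. For numbers there are $0$, $S$
and the primitive recursive relations. For sets there are $\in$, $\emptyset$ and
$J(x,y)=x\cup\{y\}$. For ordinals there are $\cL_1$, a constant $\omega_1$ and predicates
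$P,P_\rho$. The axioms are of three kinds.
\begin{enumerate}
\item \emph{Basic axioms}: those for equality and the sorts, the defining axioms of the symbols,
Extensionality, $\omega<\omega_1$, and $P(x,y)\to x<y<\omega_1$. They are universal closures of
formulas with bounded quantifiers only.
\item For $\Sigma_1$-formulas $\varphi$ and $\Delta_0$-formulas $\theta$, with variables ranging
over ordinals and with $\varphi^y$ the restriction of $\varphi$ to $y$:
\begin{align}
&P(x,y)\land\vec a<x\land\varphi(\omega_1,\vec a)\to\varphi^y(x,\vec a),\label{ax1}\\
&a<\omega_1\to\exists x,y<\omega_1\,(a<x\land P(x,y)),\label{ax2}\\
&P_\rho(x)\land\vec a<x\land\varphi(\vec a)\to\varphi^x(\vec a),\label{ax3}\\
&\exists c>a\,P_\rho(c),\label{ax4}\\
&\forall u<a\,\exists x,w\,(P_\rho(x)\land\theta)\to
 \exists c>a\,\forall u<a\,\exists x,w<c\,(P_\rho(x)\land\theta).\label{ax5}
\end{align}
($\Pi_2$-reflection for $\cL_1$ is a consequence of \eqref{ax3} and \eqref{ax4}.)
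\item Induction on numbers, on ordinals, and on sets (from $\emptyset$ along $J$), for all formulas.
\end{enumerate}

The \emph{$\Sigma_2^*$-formulas} are generated from the $\Pi_1$-formulas (which may mention
$\omega_1$) and the literals without $P,P_\rho$ by $\land$, $\lor$, $\exists$ and bounded $\forall$.

Set-theoretic notions, and hence $\Hall$, are expressed in $T_1(\N)$ through G\"odel's enumeration
of $L$. It makes membership a $\Delta_0$-relation and interprets $T_1$, with the constant $\omega_1$
uncountable and regular, cf.\,\cite[Appendix A]{Mahlo} and \cite[section 2]{CE}. A set-theoretic
$\Sigma_2$-statement about numbers and ordinals thereby becomes a $\Sigma_2^*$-formula.

\medskip
In the standard model, $\rho$ is the least ordinal above $\omega_1$ such that
$L_\rho\models\KP\omega+(\Pi_1\text{-Collection})$; it is called $\rho_0$ in \cite{Hyd}.
For a $\Delta_0$-formula $A$, the \emph{$\mu$-operator} $f_A(\vec\xi)$ is the least $x<\rho$ with
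$A(x;\vec\xi)$, or $0$ if there is none. Call $\sigma$ \emph{stable} if it is an epsilon number,
$\omega_1<\sigma<\rho$, and $\sigma$ is closed under all $f_A$.

Let $M$ consist of the numbers, the ordinals below $\rho$, and the hereditarily finite sets over
these two disjoint kinds of urelements. On arguments of a wrong sort, relations are false and
functions give the ordinal $0$. Interpret $P_\rho$ by stability, and $P$ by the largest set of pairs
$x<y<\omega_1$ that makes \eqref{ax1} true. Then the basic axioms, \eqref{ax1} and \eqref{ax3} hold
in $M$. So does \eqref{ax2}: take a countable elementary substructure of $(\rho;\cL_1)$ which
contains $a,\omega_1$ and meets $\omega_1$ in an ordinal $x$, and collapse it to $(y;\cL_1)$.

If $\sigma$ is stable or $\sigma=\rho$, then $M_\sigma$ is the substructure of $M$ that uses only
ordinals below $\sigma$. Extend Ackermann's coding \cite{Ac37} to numbers $n$, ordinals $\xi$ and
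sets $x$ by
\[
\code{n}=2n,\qquad \code{\xi}=2\cdot(\omega+\xi),\qquad
\code{x}=2\cdot\Bigl(\sum_{y\in x}2^{\code{y}}\Bigr)+1,
\]
where the sum is taken in decreasing order. By the Cantor normal form to base $2$, this maps each
$M_\sigma$ bijectively onto $\sigma$. We add to $M$ the relation
$p\prec q:\Leftrightarrow\code p<\code q$, and count quantifiers restricted by $\prec$ as bounded.
Bounded formulas are absolute between $M_\sigma$ and $M$.

\begin{proposition}\label{prp:code}
For each $\Sigma_2^*$-formula $R(n,m)$ there is a $\Delta_0$-formula $R'$ such that
$M_\sigma\models R(n,m)\Leftrightarrow R'(\sigma,\omega_1,n,m)$ for all stable $\sigma$ and
$n,m<\omega$.
\end{proposition}
\begin{proof}
Under the coding, the symbols in $R$ are definable in $(\sigma;\cL_1,\omega_1)$, uniformly in
$\sigma$. For the arithmetic symbols use $(\omega;+,\cdot)$. For $\in$ and $J$ note that
$2^{\omega\cdot\eta+n}=\omega^\eta\cdot2^n$, and that $\xi$ is a binary exponent of $\eta$ iff
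$\eta=2^{\xi+1}\cdot u+2^\xi+w$ for some $u$ and some $w<2^\xi$.
Translate $R$ accordingly, and bound all quantifiers by $\sigma$.
\end{proof}

\begin{definition}
Formulas are taken in negation normal form. A formula is \emph{tame} if each of its subformulas
$\forall x\,B(x,\vec y)$ has the following property. Let $\sigma$ be stable, let $\tau\ge\sigma$ be
stable or equal to $\rho$, and let $\vec p\in M_\sigma$. If $M_\tau\models B(q,\vec p)$ for all
$q\in M_\sigma$, then $M_\tau\models\forall x\,B(x,\vec p)$.
\end{definition}

\begin{proposition}\label{prp:tame}\
\begin{enumerate}
\item Literals and $\Pi_1$-formulas are tame, and tameness is preserved by $\land$, $\lor$,
$\exists$, bounded $\forall$, and $\forall$ over numbers. In particular $\Sigma_2^*$-formulas are
tame.
\item {\rm(Persistence)} If $A$ is tame and $\sigma,\tau,\vec p$ are as above, then
$M_\sigma\models A(\vec p)$ implies $M_\tau\models A(\vec p)$.
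\end{enumerate}
\end{proposition}
\begin{proof}
The range of a bounded or numerical quantifier lies in $M_\sigma$. The least counterexample to a
$\Pi_1$-formula is a value of some $f_A$, so it lies in $M_\sigma$ too.
Persistence follows by induction on $A$.
\end{proof}

\section{Collapsing functions}\label{sect:ord}

Inside $T_1$, ordinals below $\varepsilon_{\rho+1}$ are coded by Cantor normal forms over the
ordinals and a symbol $\rho$. Put $\lambda_0=\rho+1$, $\lambda_{k+1}=\omega^{\lambda_k}$,
$\kappa_0=\omega_1$ and $\kappa_1=\rho$. We use two standard facts.

First, $T_1$ proves transfinite induction below each fixed $\lambda_k$. This follows from Foundation
by Gentzen's argument \cite{Ge43}: if $C$ is progressive, then so is
$\forall\beta\,(\forall\xi<\beta\,C(\xi)\to\forall\xi<\beta+\omega^\alpha\,C(\xi))$ as a property of
$\alpha$. Second, $T_1$ proves $\Sigma_2$-Collection, and therefore $\Delta_2$-Separation,
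$\Sigma_2$-Replacement and $\Sigma_2$-recursion, by the arguments of \cite[Chapter I]{Ba75}.

\begin{definition}
Let $\bar F(x)$ be the height of the transitive collapse of the $\Sigma_1$-Skolem hull of
$x\cup\{\omega_1\}$ in $L_\rho$. For $\alpha<\varepsilon_{\rho+1}$, let $\cH_\alpha(\beta)$ be the
closure of $\beta\cup\{0,\omega_1,\rho\}$ under $+$, $\omega^x$, all $f_A$, and the functions
$\Psi_{\omega_1}$, $\Psi_\rho$, $\bar F\circ\Psi_{\omega_1}$ restricted to arguments below $\alpha$.
Here
\[
\Psi_{\kappa_i}(\alpha)=\min\{\beta\le\kappa_i:\cH_\alpha(\beta)\cap\kappa_i\subset\beta\}.
\]
We write $\Psi$ for $\Psi_\rho$, and $E(\sigma)$ for the closure of $\sigma\cup\{\rho\}$ under $+$
and $\omega^x$.
\end{definition}

The next lemma and the closure argument in its proof are Arai's \cite{ZF,Coll}.

\begin{lemma}\label{lem:exist}
The relations $y=\Psi_{\kappa_i}(\alpha)<\kappa_i$ and $z=\cH_\alpha(\Psi_{\kappa_i}(\alpha))$ have
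$\Sigma_2$-definitions. For each $k$, $T_1$ proves that such $y,z$ exist for all $\alpha<\lambda_k$.
$T_1^+$ proves this for all $\alpha<\varepsilon_{\rho+1}$.
\end{lemma}
\begin{proof}
Argue in $T_1$. The map $(A,\vec\xi)\mapsto f_A(\vec\xi)$ is a total $\Sigma_2$-function. So is
$\bar F$, as the Skolem hull is a set by Separation and Collection. Let $p=(p_0,p_1)$ be a function
from a set of codes to pairs of ordinals. Form $\cH^p_\alpha(\beta)$ with $p_i$ in place of
$\Psi_{\kappa_i}$. Call $p$ a \emph{table} if for all $\alpha\in\dom(p)$ and $i=0,1$
\[
p_i(\alpha)=\min\{\beta<\kappa_i:\cH^p_\alpha(\beta)\cap\kappa_i\subset\beta\},\qquad
\cH^p_\alpha(p_1(\alpha))\cap\alpha\subset\dom(p).
\]
The $\Sigma_2$-definitions say that $y$ and $z$ are read off from some table.

Tables $p,q$ agree on their common domain. Otherwise there is a least $\alpha$ where they differ,
since any set of codes embeds into the ordinals when $\rho$ is replaced by a large epsilon number.
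For $\beta\le\min\{p_1(\alpha),q_1(\alpha)\}$, the closures $\cH^p_\alpha(\beta)$ and
$\cH^q_\alpha(\beta)$ coincide stage by stage. So $p(\alpha)=q(\alpha)$, a contradiction.
It follows that a union of tables is a table.

It remains to see that occurring in a table is progressive. Suppose every $\gamma<\alpha$ does.
By $\Sigma_2$-recursion each $\cH_\alpha(\beta)$ is then a set, of cardinality at most
$\max\{|\beta|,\omega\}$. Iterate
$\beta\mapsto\sup\{\xi+1:\xi\in\cH_\alpha(\beta)\cap\kappa_i\}$ $\omega$ times. The limit $\beta$
satisfies $\cH_\alpha(\beta)\cap\kappa_i\subset\beta$. It is below $\kappa_i$, by regularity for
$i=0$ and by Replacement for $i=1$. Let $\beta_i$ be the least such ordinal. Collect tables for all
$\gamma\in\cH_\alpha(\beta_1)\cap\alpha$, restrict their union to arguments below $\alpha$, and add
$\alpha\mapsto(\beta_0,\beta_1)$. The result is a table.
\end{proof}

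Since $L_\rho\models T_1^+$, in the standard model $\Psi(\gamma)<\rho$ for all
$\gamma<\varepsilon_{\rho+1}$.

\begin{proposition}\label{prp:psi}
Each $\Psi(\gamma)$ is stable, and $\Psi$ is weakly increasing.
If $\gamma\in E(\Psi(\gamma))$, then $\Psi(\gamma)<\Psi(\gamma+1)$.
\end{proposition}
\begin{proof}
Stability follows from $\Psi(\gamma)=\cH_\gamma(\Psi(\gamma))\cap\rho$. For $\gamma\le\delta$ we have
$\cH_\gamma(\Psi(\delta))\cap\rho\subset\Psi(\delta)$, so $\Psi(\gamma)\le\Psi(\delta)$.
If $\gamma\in E(\Psi(\gamma))$, then $\cH_{\gamma+1}(\Psi(\gamma+1))$ contains $\gamma$ and hence
$\Psi(\gamma)$.
\end{proof}

\section{Hydras}\label{sect:hydra}

Let $\cF$ be a finite set of symbols $f_A$. Apart from the test (t3), the following definitions are
those of \cite[section 4]{Hyd}.

\begin{definition}
Hydras and terms are generated together.
\begin{enumerate}
\item The \emph{hydras} are $0$, finite sums of non-zero hydras, $m\otimes\omega$, $m\times t$, and
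the \emph{nodes} $D_i(c\oplus b)$ for $i\le2$. Here $0<m<\omega$, $b$ is a hydra, and the
\emph{label} $t$ is $D_2(0)$ or a term other than $0$. The \emph{stock} $c$ is a finite list of nodes,
empty if $i=2$. An empty stock is not written.
\item The \emph{terms} are generated from $0$, $D_0(c\oplus b)$, $D_1(c\oplus b)$ and
$F(c\oplus b)$ by sums, products, $\omega^t$ and the symbols in $\cF$.
\end{enumerate}
We put $1=D_0(0)$, $\Omega_1=D_1(0)$, $\Omega_2=D_2(0)$, and identify a number $m$ with
$1+\cdots+1$. Summands $0$ are dropped. The expressions $D_0(c\oplus b)$, $D_1(c\oplus b)$,
$F(c\oplus b)$ other than $1,\Omega_1$ are \emph{collapses} with \emph{argument} $c\oplus b$.
The size $|t|$ is the number of symbols in $t$.
\end{definition}

\begin{definition}
The \emph{values} $v$ of $0,1,\Omega_1,\Omega_2$ are $0,1,\omega_1,\rho$. Sums and stocks are
evaluated by the natural sum $\#$. Products, $\omega^t$ and $f_A$ have their usual meaning. Further
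\[
v(m\times t)=m\cdot v(t),\qquad v(m\otimes\omega)=\omega,\qquad v(D_2(b))=\omega^{v(b)}\quad(b\ne0).
\]
An argument $c\oplus b$ has the value $\gamma=v(c)\#\omega^{v(b)}$. Its three collapses have the
values $\Psi_{\omega_1}(\gamma)$, $\Psi(\gamma)$ and $\bar F(\Psi_{\omega_1}(\gamma))$.
\end{definition}

In $T_1$, an expression \emph{has a value} if all its subexpressions can be evaluated in this way,
using the definitions in Lemma \ref{lem:exist}. Values are unique, and $v(a)=\alpha$ is a
$\Sigma_2$-relation.

To find the \emph{head} of a non-zero hydra, go to its last summand. If this is a node
$D_i(c\oplus b)$ with $b\ne0$, pass through it and continue with $b$. Otherwise it is the head.

\begin{definition}[Moves]\label{df:move}
Let $a$ be a non-empty sum of $D_0$-nodes. The set $a[n]$ of its replies at time $n$ depends on its
head.
\begin{description}
\item[(m1)] The head is $D_0(c'\oplus0)$. If it is a summand of $a$, it is deleted. Otherwise it is
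deleted from the last node passed, and the resulting node $e$ is replaced by $e+e$.
\item[(m2)] The head is $m\otimes\omega$. It becomes the number $m(n+1)$.
\item[(m3)] The head is $D_{j+1}(c'\oplus0)$. Let $D_i(c\oplus b)$ be the last node passed with
$i\le j$. Let $b'$ be $b$ with the head replaced by $1$, and let $c^+$ be the list $c$ followed by
$D_2(b'),1$. The node becomes $D_0(c^+\oplus b')$ if $i=0$, and
$D_1(c\oplus b')+D_1(c^+\oplus b')$ if $i=1$.
\item[(m4)] The head is $m\times t$. It becomes $m\times s+(m-1)$, where $m\times0$ means $0$.
Here $s$ is any term with $|s|\le2^{2^n}$ that passes the following tests.
\begin{description}
\item[(t1)] $v(s)<v(t)$.
\item[(t2)] $v(s)\in\cH_{v(c)}(\Psi_{\kappa_i}(v(c)))$ for each node $D_i(c\oplus b)$, $i\le1$,
passed on the way to the head.
\item[(t3)] The argument of each collapse in $s$ has a value below $v(c)$, where $c$ is the stock of
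the $D_0$-node passed.
\end{description}
\end{description}
\end{definition}

This is \cite[Definition 4.8]{Hyd} with its recursion unwound. We have spelled out two cases left
implicit there: a head $D_0(c'\oplus0)$ behaves like $1$, and (m4) applies through $D_2$-nodes.

\begin{definition}
An \emph{initial hydra} is a hydra
\[
I_k(b)=D_0\bigl(D_2^{k+2}(\Omega_2+1)\oplus D_2^k(D_1(D_2^k(b)))\bigr),
\]
where $D_2^k$ is the $k$-fold iterate of $D_2$, and $b$ is a non-empty sum of hydras $1$, $\Omega_1$,
$\Omega_2$, $m\times\Omega_2$, $m\otimes\omega$. Its outer stock has the value $\lambda_{k+2}$.

A \emph{play} of length $l$ from $a$ at time $n$ is a sequence $a=a_0,\ldots,a_l$ of non-zero hydras
with $a_{j+1}\in a_j[n+j]$. If there is a greatest such $l$, then $h_a^{\cF}(n)=n+l+1$.
A play is \emph{valued} if all its hydras have values.
\end{definition}

In a play from an initial hydra, the way to a labelled head passes one $D_0$-node and at most one
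$D_1$-node. In the formal theories, as in \cite[section 4.1]{Hyd}, a test counts as passed unless
the values in it exist and refute it. Only finitely many sequences of a given length obey the
syntactic part of the rules, and they can be listed primitive recursively. For $m>n$, the formula
$h^{\cF}_a(n)\le m$ says that each such sequence of length $m-n$ contains a refuted test. It is a
$\Sigma_2^*$-formula, and $\HH(a)$ is $\forall\cF\,\forall n\,\exists m\,(h^{\cF}_a(n)\le m)$.

\subsection{Termination}

Give $m\times t$, $m\otimes\omega$ and $D_i(c\oplus0)$ the \emph{height} $0$. A sum has the greatest
height of its summands, and $D_i(c\oplus b)$ with $b\ne0$ is one higher than $b$.
No move raises the height. For hydras that have values, define a \emph{rank} which ignores stocks:
\begin{gather*}
o(0)=0,\qquad o(a+b)=o(a)+o(b),\qquad o(D_i(c\oplus b))=\omega^{i+o(b)},\\
o(m\times t)=m\cdot v(t),\qquad o(m\otimes\omega)=\omega .
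\end{gather*}
By induction on $d$, such a hydra of height $\le d$ has value and rank below $\lambda_{d+1}$.

\begin{lemma}\label{lem:term}
$T_1$ proves the following for each initial hydra $a$, and $T_1^+$ proves it for all initial
hydras $a$.
\begin{enumerate}
\item $a$ has a value, and for all $\cF,n$ the valued plays from $a$ at time $n$ have bounded length.
\item Every play from $a$ is valued.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $d$ bound the heights of $a$ and of its stock entry. We use transfinite induction and
Lemma \ref{lem:exist} only below $\lambda_{d+2}$.

1. The arguments of collapses in $a$ are below $\lambda_{d+2}$, so $a$ has a value. Each move in a
valued play lowers the rank of the part it replaces, because
\[
\omega^\xi\cdot2<\omega^\eta\quad\text{and}\quad m\cdot\xi+(m-1)<m\cdot\eta\quad\text{for }\xi<\eta,
\qquad m(n+1)<\omega,\qquad 1<\omega^{j+1}.
\]
That part is rightmost, and the maps $\xi\mapsto\beta+\xi$ and $\xi\mapsto\omega^{i+\xi}$ are
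strictly increasing. Hence the rank of the whole hydra drops. A hydra has finitely many replies at
each time, so the bound exists by induction on the rank, for all $n$ at once.

2. A new stock entry is no higher than the node that receives it. Thus throughout a play, all
subhydras outside labels, including stock entries, have height $\le d$. So the stocks and the
arguments of collapses outside labels are below $\lambda_{d+2}$ whenever they have values.
If the current hydra has a value, then by (t3) the same bound holds for the arguments inside a new
label. Lemma \ref{lem:exist} now evaluates the next hydra from the inside out.
\end{proof}

Lemma \ref{lem:term} gives parts 1 and 2 of Theorem \ref{th:main}.

\subsection{Counting down}

From now on we reason about the standard model. The following lemma, which does not mention hydras,
is proved in sections \ref{sect:der} and \ref{sect:red}.

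\begin{lemma}[Bounding]\label{lem:bound}
If $T_1(\N)$ proves a tame sentence $A$, then $M_{\Psi(\lambda_{k+1})}\models A$ for some
$k<\omega$.
\end{lemma}

\begin{lemma}[Domination]\label{lem:dom}
Let $R$ be a $\Sigma_2^*$-formula with $T_1(\N)\vdash\forall n\exists m\,R(n,m)$. There are an
initial hydra $a$ and a one-element set $\cF$ such that
$M\models\exists m<h_a^{\cF}(n)\,R(n,m)$ for all sufficiently large $n$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:bound}, $M_\sigma\models\forall n\exists m\,R(n,m)$ for some
$\sigma=\Psi(\lambda_{k+1})$. Let $g(n)$ be the least $m$ with $M_\sigma\models R(n,m)$.
By persistence, $M\models R(n,g(n))$.

The term $\ell=D_1(D_2^k(\Omega_2+1))$ has the value $\sigma$. Take $R'$ from
Proposition \ref{prp:code}, and put
\[
A(x;y,z,n,j):\equiv R'(y,z,n,x+j),\qquad\cF=\{f_A\},\qquad s_j=f_A(\ell,\Omega_1,n,j).
\]
Then $v(s_j)=g(n)-j$ for $j<g(n)$.

Let $a=I_k(1\times\Omega_2)$. At times $n,n+1,\ldots$ let the hydra change its head by (m4) as
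follows:
\[
1\times\Omega_2\ \to\ 1\times s_0\ \to\ 1\times s_1\ \to\ \cdots\ \to\ 1\times s_{g(n)-1}.
\]
The size of $s_j$ is linear in $n+j$, so $|s_j|\le2^{2^{n+j}}$ for all $j$ once $n$ is large.
The values decrease, which is (t1). They are finite and so belong to every $\cH_\gamma(\beta)$,
which is (t2). The only collapse in $s_j$ is $\ell$, and its argument has the value
$\lambda_{k+1}<\lambda_{k+2}$, which is (t3). Thus we have a play of length $g(n)$, and
$g(n)<h_a^{\cF}(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}.3]
Let $R(n,m)$ say that $h_a^{\cF}(n)\le m$ for all initial hydras $a$ and all $\cF$ with codes below
$n$. This is a $\Sigma_2^*$-formula. If $T_1(\N)$ proves $\Hall$, then it proves
$\forall n\exists m\,R(n,m)$. Take $a,\cF$ from Lemma \ref{lem:dom}. For large $n$ we get an $m$ with
$h_a^{\cF}(n)\le m<h_a^{\cF}(n)$, which is absurd.
\end{proof}

\subsection{The rules as printed}

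Omitting (t3) gives the battle as printed in \cite{Hyd}. Let $\HH'(a)$ be the statement in
Lemma \ref{lem:term}.1. In $T_1^+$ every expression has a value, so there $\HH'(a)$ is equivalent to
$\HH(a)$.

\begin{proposition}\label{prp:printed}
Consider the battle without {\rm(t3)}.
\begin{enumerate}
\item Parts 1 and 3 of Theorem \ref{th:main} hold, and so does Lemma \ref{lem:dom}.
\item All three parts hold with $\HH'$ in place of $\HH$.
\item $T_1(\N)$ does not prove $\HH(a)$ for $a=I_0(1\times\Omega_2)$.
\end{enumerate}
\end{proposition}
\begin{proof}
1. We relied on (t3) only in Lemma \ref{lem:term}.2, which is trivial in $T_1^+$.

2. The first two parts are Lemma \ref{lem:term}.1. For the third, already the existence of the values
is unprovable. Otherwise $T_1(\N)$ proves the tame sentence
$\forall n\exists\alpha\,(v(D_1(D_2^n(\Omega_2+1)))=\alpha)$. By Lemma \ref{lem:bound} and
persistence there is then a $k$ with $\Psi(\lambda_{n+1})<\Psi(\lambda_{k+1})$ for all $n$.
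This fails for $n=k$.

3. Without (t3), the proof of Lemma \ref{lem:dom} works with this one hydra $a$, whatever $k$ is.
Repeat the proof of Theorem \ref{th:main}.3 with $a$ fixed.
\end{proof}

So part 2 of the theorem does need a convention. In \cite{Hyd} the existence of the values of labels
is presupposed when Proposition 4.9.2 is derived from Proposition 4.3.

\section{Derivations over stable ordinals}\label{sect:der}

In this section and the next, $\sigma$ and $\tau$ are stable ordinals.

\begin{definition}
A \emph{step axiom} is a sentence $\forall\vec x\,(A\to B)$ with $A,B$ tame such that
\[
M_\sigma\models A(\vec p)\ \Rightarrow\ M_\tau\models B(\vec p)
\qquad\text{for all }\sigma<\tau\text{ and }\vec p\in M_\sigma .
\]
\emph{$\prec$-induction} is the schema $\Prg\to\forall x\,C(x)$, with parameters, where
$\Prg$ is $\forall x\,(\forall y\prec x\,C(y)\to C(x))$.
\end{definition}

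\begin{proposition}\label{prp:step}
The axioms of $T_1(\N)$ follow from step axioms and $\prec$-induction.
\end{proposition}
\begin{proof}
Suppose $A$ is tame, $B$ is bounded and $M\models\forall\vec x\,(A\to B)$. By persistence and
absoluteness this is a step axiom. That covers the basic axioms and \eqref{ax1}--\eqref{ax3}.
The axioms \eqref{ax4} and \eqref{ax5} are step axioms with the witness $c=\sigma$.

The three induction schemata follow from $\prec$-induction and three true bounded statements:
each number $n\ne0$ is $Sm$ for a number $m\prec n$; $\alpha<\beta$ implies $\alpha\prec\beta$;
and each set $x\ne\emptyset$ is $J(y,z)$ for a set $y\prec x$ and a $z\in x$.
\end{proof}

A \emph{sentence over $M_\sigma$} is a formula with elements of $M_\sigma$ substituted for its free
variables. Closed terms are identified with their values. True literals and sentences
$A_0\land A_1$, $\forall x\,B(x)$ are \emph{conjunctive}, and their negations are
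\emph{disjunctive}. The \emph{$\sigma$-components} of $A_0\land A_1$ and $A_0\lor A_1$ are $A_0,A_1$.
Those of $\forall x\,B(x)$ and $\exists x\,B(x)$ are the $B(p)$ with $p\in M_\sigma$.
Literals have none. The degree $\dg(A)$ is the number of occurrences of
$\land,\lor,\forall,\exists$ in $A$.

\begin{definition}
Let $\Gamma$ be a finite set of sentences over $M_\sigma$, $\alpha\in E(\sigma)$ and $r<\omega$.
The relation $\sigma\vdash^\alpha_r\Gamma$ is defined by recursion on $\alpha$. It holds in the
following cases, where $\vdash^{<\alpha}$ means $\vdash^\beta$ for some $\beta<\alpha$.
\begin{description}
\item[$(\bigvee)$] Some disjunctive $A\in\Gamma$ has a $\sigma$-component $A'$ with
$\sigma\vdash_r^{<\alpha}\Gamma,A'$.
\item[$(\bigwedge)$] For some conjunctive $A\in\Gamma$, we have $\tau\vdash_r^{<\alpha}\Gamma,A'$ for
all $\tau\ge\sigma$ and all $\tau$-components $A'$ of $A$.
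\item[$(cut)$] $\sigma\vdash_r^{<\alpha}\Gamma,C$ and $\sigma\vdash_r^{<\alpha}\Gamma,\lnot C$ for
some $C$ with $\dg(C)<r$.
\item[$(step)$] $\sigma\vdash_r^{<\alpha}\Gamma,A(\vec p)$ and
$\sigma\vdash_r^{<\alpha}\Gamma,\lnot B(\vec p)$ for some step axiom $\forall\vec x\,(A\to B)$ and
$\vec p\in M_\sigma$.
\end{description}
In the first two rules $A$ is the \emph{main formula}.
\end{definition}

\begin{lemma}\label{lem:inv}\
\begin{enumerate}
\item {\rm(Weakening)} $\sigma\vdash^\alpha_r\Gamma$ is preserved when $\sigma,\alpha,r,\Gamma$ are
enlarged, provided that the new $\alpha$ is in $E(\sigma)$ and the new $\Gamma$ is over $M_\sigma$
for the new $\sigma$.
\item {\rm(Inversion)} If $\sigma\vdash^\alpha_r\Gamma,A$ with $A$ conjunctive, then
$\sigma\vdash^\alpha_r\Gamma,A'$ for each $\sigma$-component $A'$ of $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both are shown by induction on $\alpha$: apply the induction hypothesis to the premises and repeat
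the inference. The one exception is inversion when $A$ is the main formula. Then apply the induction
hypothesis to the premise $\sigma\vdash_r^{<\alpha}\Gamma,A,A'$ and weaken.
\end{proof}

Weakening will often be used tacitly.

\begin{lemma}[Embedding]\label{lem:embed}
If $T_1(\N)$ proves a sentence $A$, then there is an $r$ such that $\sigma\vdash_r^{\lambda_1}A$ for
all $\sigma$.
\end{lemma}
\begin{proof}
A logically valid sequent $\Gamma(\vec x)$, with $=$ treated as an ordinary predicate, has a finite
cut-free proof in Tait's calculus \cite{Ta68}. If this proof has height $h$, then induction on it
gives
\begin{equation}\label{eq:logic}
\sigma\vdash_0^h\Gamma(\vec p)\quad\text{for all }\sigma\text{ and all }\vec p\in M_\sigma .
\end{equation}
Indeed, one of two complementary literals is true, and $M_\sigma$ is closed under the function
symbols.

Consider a step axiom $\forall\vec x\,(B_0\to B_1)$. Apply $(step)$ to instances of the valid
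sequents $\{B_0\to B_1,\,B_0\}$ and $\{B_0\to B_1,\,\lnot B_1\}$, and then $(\bigwedge)$.
This derives the axiom with finite height.

For $\prec$-induction take $r>\dg(\forall y\prec x\,C(y))$. We show by induction on $\code p$ that
\[
\sigma\vdash_r^{\omega\cdot(\code p+1)}\lnot\Prg,C(p)
\]
whenever $M_\sigma$ contains $p$ and the parameters of $C$. Let $\tau\ge\sigma$ and $q\in M_\tau$.
Either $q\not\prec p$ is a true literal, or the induction hypothesis applies to $q$. In both cases
$\tau\vdash_r^{\omega\cdot\code p+1}\lnot\Prg,\ q\not\prec p\lor C(q)$. Hence
$\sigma\vdash_r^{\omega\cdot\code p+2}\lnot\Prg,\forall y\prec p\,C(y)$. By \eqref{eq:logic} the sequent
$\lnot\Prg,\lnot\forall y\prec p\,C(y),C(p)$ is derivable with finite height, and a cut gives the
claim. Now $(\bigwedge)$ yields $\sigma\vdash_r^\rho\lnot\Prg,\forall x\,C(x)$. So the induction axiom
is derivable with a height below $\rho+\omega$.

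By Proposition \ref{prp:step}, some sequent $\lnot A_1,\ldots,\lnot A_n,A$ is valid in which each
$A_i$ is a step axiom or an instance of $\prec$-induction. Use \eqref{eq:logic} and $n$ cuts, and
note that $\rho+\omega<\lambda_1$.
\end{proof}

\section{Cut-elimination and collapsing}\label{sect:red}

The rule $(step)$ has no main formula, so it does not obstruct the elimination of cuts.

\begin{lemma}[Cut-elimination]\label{lem:ce}\
\begin{enumerate}
\item Let $C$ be disjunctive with $\dg(C)\le r$. If $\sigma\vdash_r^\alpha\Gamma,\lnot C$ and
$\sigma\vdash_r^\beta\Gamma,C$, then $\sigma\vdash_r^{\alpha+\beta}\Gamma$.
\item If $\sigma\vdash_{r+1}^\alpha\Gamma$, then $\sigma\vdash_r^{\omega^\alpha}\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. By induction on $\beta$. Each premise for $\Gamma,C$ has the form
$\tau\vdash_r^{\beta'}\Gamma,C,B$ with $\tau\ge\sigma$ and $\beta'<\beta$. The induction hypothesis
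gives $\tau\vdash_r^{\alpha+\beta'}\Gamma,B$. If $C$ is not the main formula, repeat the inference.
If it is, then $\tau=\sigma$ and $B$ is a $\sigma$-component of $C$. Inversion gives
$\sigma\vdash_r^\alpha\Gamma,\lnot B$, and we can cut because $\dg(B)<r$.

2. By induction on $\alpha$. A cut with premises of heights $\beta,\beta'<\alpha$ is removed by the
induction hypothesis and part 1, since $\omega^\beta+\omega^{\beta'}<\omega^\alpha$.
Other inferences are repeated.
\end{proof}

\begin{lemma}[Collapsing]\label{lem:collapse}
Let $\sigma=\Psi(\gamma)$ with $\gamma\in E(\sigma)$. Let $\Delta,\Gamma$ be finite sets of tame
sentences over $M_\sigma$, and let $\lnot\Delta=\{\lnot B:B\in\Delta\}$. If
$M_\sigma\models\bigwedge\Delta$ and $\sigma\vdash_0^\alpha\lnot\Delta,\Gamma$, then
$M_{\Psi(\gamma+\omega^\alpha)}\models\bigvee\Gamma$.
\end{lemma}
\begin{proof}
By induction on $\alpha$, for all $\gamma,\Delta,\Gamma$. Put $\pi=\Psi(\gamma+\omega^\alpha)$.
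We use persistence and Proposition \ref{prp:psi} throughout.

\medskip\noindent
{\bf Case 1}. The main formula is some $A\in\Gamma$.
For each premise $\sigma\vdash_0^{<\alpha}\lnot\Delta,\Gamma,A'$, the induction hypothesis gives
$M_\pi\models\bigvee\Gamma\lor A'$. Suppose that $\bigvee\Gamma$ fails in $M_\pi$. Then some
$\sigma$-component of $A$ holds in $M_\pi$ if $A$ is disjunctive, and all of them hold if $A$ is
conjunctive. As $A$ is tame, $M_\pi\models A$, a contradiction.

\medskip\noindent
{\bf Case 2}. The main formula is $\lnot B$ with $B\in\Delta$.
If $B$ is conjunctive, then all its $\sigma$-components hold in $M_\sigma$. If $B$ is disjunctive,
then one of them does, and the inference is $(\bigwedge)$. Either way there is a premise
$\sigma\vdash_0^{<\alpha}\lnot\Delta,\lnot B',\Gamma$ with $M_\sigma\models B'$.
Apply the induction hypothesis with $\Delta\cup\{B'\}$.

\medskip\noindent
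{\bf Case 3}. The last inference is $(step)$. For some $\beta\in E(\sigma)\cap\alpha$ we have
\[
\sigma\vdash_0^\beta\lnot\Delta,\Gamma,A(\vec p)\qquad\text{and}\qquad
\sigma\vdash_0^\beta\lnot\Delta,\lnot B(\vec p),\Gamma .
\]
Put $\delta=\gamma+\omega^\beta\in E(\sigma)$. By the induction hypothesis for the first premise, we
may assume that $M_{\Psi(\delta)}\models A(\vec p)$. Let $\tau=\Psi(\delta+1)$. Then
$\Psi(\delta)<\tau$, so $M_\tau\models B(\vec p)$ by the definition of a step axiom. Weaken the
second premise to $\tau$. Since $\delta+1\in E(\tau)$, the induction hypothesis applies with
$\delta+1$ and $\Delta\cup\{B(\vec p)\}$. It shows that $\bigvee\Gamma$ holds in
$M_{\Psi(\delta+1+\omega^\beta)}$. It also holds in $M_\pi$, because
$\delta+1+\omega^\beta\le\gamma+\omega^\beta\cdot3<\gamma+\omega^\alpha$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:bound}]
Let $T_1(\N)$ prove the tame sentence $A$. Lemma \ref{lem:embed} gives
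$\Psi(0)\vdash_r^{\lambda_1}A$ for some $r$. Applying Lemma \ref{lem:ce}.2 $r$ times gives
$\Psi(0)\vdash_0^{\lambda_{r+1}}A$. Lemma \ref{lem:collapse} with $\gamma=0$ and $\Delta=\emptyset$
yields $M_{\Psi(\lambda_{r+2})}\models A$.
\end{proof}

With Lemma \ref{lem:bound}, Theorem \ref{th:main} and Proposition \ref{prp:printed} are now proved.

\end{document}
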